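\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks, linkcolor=magenta, citecolor=cyan]{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{introremark}{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\An}{\mathsf{An}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\colim}{colim}

\title{Cocompactness and Coherent Sequences}
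\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
    Geiß, Pützstück and Ramzi showed that the $\kappa$-cocompact objects
    of a presentable $\infty$-category are $(-1)$-truncated.
    We give a short, self-contained proof of their theorem
    which needs neither phantom maps nor a reduction to pointed categories.
    It rests on a single interchange of a limit with a filtered colimit
    and an elementary recursion of length $\kappa^+$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Gabriel and Ulmer proved that presentability is very far from self-dual:
the only presentable categories with presentable opposite are the small complete lattices
(\cite[Satz 7.13]{GU}, \cite[Theorem 1.64]{AR}).
Geiß, Pützstück and Ramzi recently carried this over to $\infty$-categories,
as a consequence of the following statement about individual objects
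\cite[Theorem 5.9 and Corollary 5.10]{GPR}.

\begin{introtheorem}[Theorem \ref{thm:main}]\label{introthm:main}
    For every regular cardinal $\kappa$, the $\kappa$-cocompact objects
    of a presentable $\infty$-category are $(-1)$-truncated.
\end{introtheorem}

\begin{introcorollary}[Corollary \ref{cor:lattice}]\label{introcor:lattice}
    A presentable $\infty$-category with presentable opposite is a small complete lattice.
\end{introcorollary}

The purpose of this note is to give a simpler proof of Theorem \ref{introthm:main}.
Let $Y$ be $\kappa$-cocompact, where we may take $\kappa$ to be large,
and let $A = \map(X,Y)$ for some object $X$.
Presentability and cocompactness together force the reduced power functor
\[
    T \longmapsto \colim_{\alpha<\kappa} A^{[\alpha,\kappa)\times T}
\]
to send $\kappa^+$-filtered colimits of sets to limits.
This property passes from $A$ to its retracts.
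For the two-element set it is a statement about sequences of subsets,
and we show in Section \ref{sec:coherent} that this statement is false.
Hence $A$ has at most one component, and varying $X$ shows that it is empty or contractible.
This part of the argument is carried out in Section \ref{sec:main}.

\begin{introremark}
    The difficulty in passing from categories to $\infty$-categories,
    as explained at the end of \cite[Section 2]{GPR},
    is to make a transfinite family of homotopies coherent.
    We never have to do this: the only compatible family we construct
    lives in a diagram of sets.
\end{introremark}

\subsection*{Relation to previous work}

\begin{itemize}
    \item The only earlier proof of Theorem \ref{introthm:main} that we know of
        is the one in \cite[Sections 3--5]{GPR}.
        It reduces to pointed $\infty$-categories,
        proves a nilpotence theorem for phantom maps (adapting work of Muro--Raventós \cite{MR})
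        by means of skeletal filtrations,
        and produces infinite-fold phantom maps by iterating a tail construction
        over larger and larger cardinals.
        We use none of these steps, and no result of \cite{GPR}.
        We do not reprove the nilpotence theorem, which is of independent interest.

    \item We do borrow from \cite[Definition 2.1]{GPR} the idea of testing a cocompact object
        against the \emph{$\kappa$-tail} $\lim_{\alpha}\coprod_{[\alpha,\kappa)}X$.
        What we add is to exploit that the tail commutes with $\kappa^+$-filtered colimits in $X$,
        and to pass to a discrete retract of the mapping anima.
        The deduction of Corollary \ref{introcor:lattice} follows \cite[Section 1]{GPR}.

    \item The combinatorics of Section \ref{sec:coherent} is not new.
        Non-trivial coherent sequences on $\kappa^+$ are familiar from the construction of Aronszajn trees,
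        and the sets in Lemma \ref{lem:coherent} are the sublevel sets of a variant of
        Todorcevic's function $\rho_1$ \cite{Tod87, Tod07}.
        See \cite{BLH} for the view of such sequences as obstructions to gluing.
        We include complete proofs.

    \item For ordinary categories, \cite[Theorem 2.2]{GPR} needs only
        a bicomplete category with accessible pullbacks,
        and it is observed there that this does not suffice for $\infty$-categories.
        Proposition \ref{prop:criterion} gives an exactness hypothesis which does.
\end{itemize}

\subsection*{Conventions \& Terminology}

\begin{itemize}
    \item Our reference for $\infty$-categories is \cite{HTT}.
        We write $\An$ for the $\infty$-category of anima (spaces)
        and regard $\Set \subseteq \An$ as the discrete anima,
        which are closed under limits and filtered colimits.

    \item An object $Y$ is \emph{$\kappa$-cocompact} if $\map(-,Y)$ sends
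        $\kappa$-cofiltered limits to colimits,
        and \emph{$(-1)$-truncated} if $\map(X,Y)$ is empty or contractible for all $X$.
        A cocomplete $\infty$-category is \emph{$\lambda$-presentable} if it is $\lambda$-accessible.
        Presentable $\infty$-categories are locally small and bicomplete.

    \item For an anima $K$ and an object $X$ of a cocomplete $\infty$-category,
        $K \otimes X$ is the colimit of the constant $K$-indexed diagram at $X$.
        Thus $\map(K \otimes X,Y) \simeq \map(X,Y)^K$ naturally,
        and $-\otimes X$ preserves colimits.
        If $K$ is a set, then $K \otimes X = \coprod_K X$.

    \item Regular cardinals are infinite, an ordinal is the set of its predecessors,
        and we use interval notation for sets of ordinals.
        A statement about $\gamma<\kappa$ holds \emph{for large $\gamma$}
        if it holds on $[\alpha,\kappa)$ for some $\alpha<\kappa$.
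        For regular $\kappa$, fewer than $\kappa$ statements
        which each hold for large $\gamma$ hold simultaneously for large $\gamma$.
\end{itemize}

\section{Coherent sequences}\label{sec:coherent}

In this section, we show that sequences of subsets of $\kappa^+$, taken up to eventual equality,
cannot always be glued from initial segments.
We fix a regular cardinal $\kappa$.

\begin{definition}\label{def:R}
    For a set $T$, let $R(T)$ be the set of sequences $(E_\gamma)_{\gamma<\kappa}$ of subsets of $T$,
    where two sequences are identified if they agree for large $\gamma$.
    Taking preimages makes $R$ a functor $\Set^\op \to \Set$.
\end{definition}

\begin{lemma}\label{lem:coherent}
    There are sets $E^\delta_\gamma$, for $\delta<\kappa^+$ and $\gamma<\kappa$, such that:
    \begin{enumerate}
        \item $\delta \in E^\delta_\gamma \subseteq [0,\delta]$ and $|E^\delta_\gamma|<\kappa$;
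        \item if $\beta<\delta$, then $E^\delta_\gamma \cap [0,\beta] = E^\beta_\gamma$ for large $\gamma$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    We use recursion on $\delta$, starting with $E^0_\gamma \coloneqq \{0\}$.
    For $0<\delta<\kappa^+$, list the ordinals below $\delta$ as $(\beta_i)_{i<\kappa}$,
    allowing repetitions.
    For $\xi<\delta$, let $i(\xi)$ be the least $i$ with $\xi \le \beta_i$, and put
    \[
        E^\delta_\gamma \coloneqq \{\delta\} \cup
        \bigl\{\xi<\delta \bigm| i(\xi)<\gamma \text{ and } \xi \in E^{\beta_{i(\xi)}}_\gamma\bigr\}.
    \]
    This set is contained in $\{\delta\} \cup \bigcup_{i<\gamma}E^{\beta_i}_\gamma$,
    so (1) holds by regularity of $\kappa$.

    For (2), write $\beta=\beta_k$.
    By induction and regularity, for large $\gamma$ we have $\gamma>k$ and,
    for all $i \le k$ at once,
    the sets $E^{\beta_i}_\gamma$ and $E^\beta_\gamma$ agree on $[0,\min(\beta_i,\beta)]$.
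    Take such a $\gamma$ and any $\xi \le \beta$.
    Then $i(\xi) \le k<\gamma$ and $\xi \le \min(\beta_{i(\xi)},\beta)$, so
    \[
        \xi \in E^\delta_\gamma
        \iff \xi \in E^{\beta_{i(\xi)}}_\gamma
        \iff \xi \in E^\beta_\gamma. \qedhere
    \]
\end{proof}

\begin{proposition}\label{prop:no-gluing}
    The restriction map $R(\kappa^+) \to \lim_{\beta<\kappa^+} R([0,\beta])$ is not surjective.
\end{proposition}
\begin{proof}
    By Lemma \ref{lem:coherent}(2), the sequences $(E^\beta_\gamma)_{\gamma<\kappa}$
    define an element of the limit.
    We show that no sequence $(E_\gamma)_{\gamma<\kappa}$ of subsets of $\kappa^+$ maps to it.
    Put $D_\gamma \coloneqq E_\gamma$ if $|E_\gamma|<\kappa$,
    and otherwise choose $D_\gamma \subseteq E_\gamma$ of cardinality $\kappa$.
    The union of the $D_\gamma$ has cardinality at most $\kappa$,
    so it lies in $[0,\beta)$ for some $\beta<\kappa^+$.
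    For each $\gamma$, the set $E_\gamma \cap [0,\beta]$ then either omits $\beta$
    or has cardinality $\kappa$.
    By Lemma \ref{lem:coherent}(1), it differs from $E^\beta_\gamma$ for every $\gamma$.
\end{proof}

\section{Reduced powers and Theorem \ref{introthm:main}}\label{sec:main}

In this section, we show that a cocompact object which is not $(-1)$-truncated
would contradict Proposition \ref{prop:no-gluing}.
Presentability enters only through the hypothesis of the next proposition.

\begin{proposition}\label{prop:criterion}
    Let $\kappa$ be a regular cardinal and $\cC$ a locally small bicomplete $\infty$-category
    for which $\lim \colon \Fun(\kappa^\op,\cC) \to \cC$ preserves $\kappa^+$-filtered colimits.
    Then any $\kappa$-cocompact $Y \in \cC$ is $(-1)$-truncated.
\end{proposition}
\begin{proof}
    For an anima $A$ and a set $T$, consider the reduced power
    \[
        R_A(T) \coloneqq \colim_{\alpha<\kappa} A^{[\alpha,\kappa)\times T},
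    \]
    formed along the restriction maps.
    This is a functor $\An \times \Set^\op \to \An$, so the map
    \[
        c_A \colon R_A(\kappa^+) \longrightarrow \lim_{\beta<\kappa^+} R_A([0,\beta])
    \]
    is natural in $A$.
    A function from $[\alpha,\kappa)\times T$ to $2=\{0,1\}$
    is a sequence $(E_\gamma)_{\alpha\le\gamma<\kappa}$ of subsets of $T$.
    Hence $R_2$ is the functor $R$ of Definition \ref{def:R},
    and $c_2$ is not an equivalence by Proposition \ref{prop:no-gluing}.

    Now let $X \in \cC$ and $A \coloneqq \map_\cC(X,Y)$.
    We claim that $c_A$ is an equivalence.
    Define $L \colon \Set \to \cC$ by
    \[
        L(T) \coloneqq \lim_{\alpha \in \kappa^\op} \bigl([\alpha,\kappa)\times T\bigr) \otimes X,
    \]
    with transition maps induced by the inclusions.
    Since $\kappa^\op$ is $\kappa$-cofiltered and $Y$ is $\kappa$-cocompact,
    \[
        \map_\cC(L(T),Y)
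        \simeq \colim_{\alpha<\kappa} \map_\cC\bigl(([\alpha,\kappa)\times T) \otimes X, Y\bigr)
        \simeq R_A(T)
    \]
    naturally in $T$.
    Each functor $T \mapsto ([\alpha,\kappa)\times T) \otimes X$ preserves filtered colimits,
    so $L$ preserves $\kappa^+$-filtered colimits by the hypothesis on $\cC$.
    In particular, $\colim_{\beta<\kappa^+} L([0,\beta]) \to L(\kappa^+)$ is an equivalence.
    Applying $\map_\cC(-,Y)$ to it gives $c_A$, which proves the claim.

    If $A$ had more than one component, then $2$ would be a retract of $A$:
    pick points in two distinct components,
    and map one of these components to $0$ and the rest of $A$ to $1$.
    Then $c_2$ would be a retract of the equivalence $c_A$, hence an equivalence, which it is not.
    So $\map_\cC(X,Y)$ has at most one component, for every $X \in \cC$.

    Finally, apply this with $A \otimes X$ in place of $X$.
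    It says that $\map_\cC(A \otimes X,Y) \simeq A^A$ is connected.
    If $A$ is non-empty, then $\mathrm{id}_A$ is therefore homotopic to a constant map,
    so $A$ is contractible.
\end{proof}

\begin{theorem}\label{thm:main}
    For every regular cardinal $\kappa$, the $\kappa$-cocompact objects
    of a presentable $\infty$-category $\cC$ are $(-1)$-truncated.
\end{theorem}
\begin{proof}
    Say $\cC$ is $\lambda$-presentable.
    A $\kappa$-cocompact object is $\kappa'$-cocompact for every regular $\kappa' \ge \kappa$,
    so we may assume $\kappa \ge \lambda$.
    The functors $\map_\cC(G,-)$, for $G$ a $\lambda$-compact object,
    are jointly conservative and preserve both limits and $\kappa^+$-filtered colimits.
    Thus the hypothesis of Proposition \ref{prop:criterion} holds for $\cC$ once it holds for $\An$.
    In $\An$, all $\kappa^+$-small limits commute with $\kappa^+$-filtered colimits
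    \cite[Proposition 5.3.3.3]{HTT}, and $\kappa^\op$ is $\kappa^+$-small.
\end{proof}

\begin{corollary}\label{cor:lattice}
    A presentable $\infty$-category $\cC$ with presentable opposite is a small complete lattice.
\end{corollary}
\begin{proof}
    As $\cC^\op$ is presentable, there are a regular cardinal $\kappa$
    and a small set $S$ of $\kappa$-cocompact objects
    such that every object of $\cC$ is a limit of objects of $S$.
    The objects of $S$ are $(-1)$-truncated by Theorem \ref{thm:main},
    hence so are their limits, and $\cC$ is equivalent to a poset.
    This poset is complete, and it is small because each element is the meet of a subset of $S$.
\end{proof}

\end{document}
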